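# Turán's inequality is decided at the endpoint: a necessary and sufficient criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $xp_n=(1-\alpha_n)p_{n+1}+\alpha_np_{n-1}$ with $\alpha_0=0$ and $0<\alpha_n\le 1/2$ for $n\ge1$. Szwarc proved that $p_n^2\ge p_{n-1}p_{n+1}$ on $[-1,1]$ if $(\alpha_n)$ is nondecreasing. We prove that this inequality holds for all $n$ *if and only if* the sequence $p_n'(1)$ is convex. It then improves to $|x|^{\theta_n}p_n^2\ge p_{n-1}p_{n+1}$, and we find the best exponent for every $n$. For arbitrary $\alpha_n\in(0,1)$ we give a sufficient condition that strictly extends both of Kahler's 2026 criteria. We also give necessary and sufficient conditions for classes of nonsymmetric polynomials.

## 1. Introduction

A *system* is a sequence of polynomials with $p_{-1}=0$, $p_0=1$ and
$$xp_n=\gamma_np_{n+1}+\beta_np_n+\alpha_np_{n-1},\qquad \alpha_n+\beta_n+\gamma_n=1,\tag{1}$$
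where $\alpha_0=0$ and $\alpha_{n+1},\gamma_n>0$ for $n\ge0$. The $p_n$ are orthogonal with respect to a measure $\mu$ on $(-\infty,1]$, and $p_n(1)=1$. The system is *symmetric* if all $\beta_n=0$. Put
$$\Delta_n=p_n^2-p_{n-1}p_{n+1},\qquad \varepsilon_n=\gamma_n-\alpha_n .$$
*Turán's inequality* is the statement that $\Delta_n\ge0$ on $[-1,1]$ for all $n\ge1$.

### Previously known results

For symmetric systems, each of the following conditions is known to imply Turán's inequality.

* **(S)** Szwarc [S1, Theorem 1]: $(\alpha_n)_{n\ge1}$ is nondecreasing and at most $1/2$, or nonincreasing and at least $1/2$.

* **(K1)** Kahler [Ka, Theorem 2.1], extending (S): $\alpha_2\ge\alpha_1/(1+\alpha_1)$, and for each $n\ge1$ either $0\le K_n\le L_n\le M_n$ or $0\ge K_n\ge L_n\ge M_n$, where
$$K_n=\alpha_n\varepsilon_{n+2},\qquad L_n=\tfrac12\alpha_{n+1}(\varepsilon_n+\varepsilon_{n+2}),\qquad M_n=\alpha_{n+2}\varepsilon_n .$$

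* **(K2)** Kahler [Ka, Theorem 2.2]: $\alpha^{(m)}_{n+1}\gamma^{(m)}_{n+1}\ge\alpha^{(m+1)}_n\gamma^{(m+1)}_n$ for all $m\ge0$ and $n\ge1$. The superscript $(m)$ refers to the system of the measure $(1-x^2)^m\,d\mu$.

None of these conditions is necessary. Berg and Szwarc [BS] gave quantitative bounds on $\Delta_n$, and [S2] treats recurrences given in other normalizations.

For ultraspherical polynomials with parameter $\lambda\ge0$, Krasikov [Kr] proved $|x|^\theta p_n^2\ge p_{n-1}p_{n+1}$ with the best exponent $\theta=2/(1+2\lambda)$. This followed work of Gerhold–Kauers [GK] and Nikolov–Pillwein [NP]; see also [KR]. Krasikov also found an admissible exponent for general decreasing $\alpha_n>1/2$. He left open the case of general increasing $\alpha_n<1/2$ (see the remark after the proof of his Theorem 2).

In the nonsymmetric case, Gasper [G] proved that the Jacobi polynomials with parameters $a,b>-1$ satisfy Turán's inequality exactly when $b\ge a$. General sufficient conditions are given in [S1, Theorems 4 and 5].

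### New results

Define
$$d_n=p_{n+1}'(1)-p_n'(1),\qquad \theta_n=d_n-d_{n-1}.$$
Differentiating (1) at $x=1$ gives
$$d_0=1/\gamma_0,\qquad \gamma_nd_n=1+\alpha_nd_{n-1}\quad(n\ge1).\tag{2}$$
So $d_n$ is the classical mean passage time from $n$ to $n+1$ for the associated birth and death process. Let
$$h_0=1,\quad h_k=\frac{\gamma_0\cdots\gamma_{k-1}}{\alpha_1\cdots\alpha_k},\quad H_n=\sum_{k=0}^nh_k,\quad A_n=\frac1{H_n}\sum_{k=0}^nh_k\alpha_k,\quad \Gamma_n=\frac1{H_n}\sum_{k=0}^nh_k\gamma_k .$$

**Theorem 1.** *For a symmetric system with all $\alpha_n\le1/2$, the following are equivalent.*

(a) *Turán's inequality holds.*

(b) *$\Delta_n>0$ on $(-1,1)$ for all $n\ge1$.*

(c) *$(d_n)$ is nondecreasing, that is, the sequence $p_n'(1)$ is convex.*

(d) *$\alpha_n\ge A_{n-1}$ for all $n\ge1$.*

*If these hold, then for all $n\ge1$ and $|x|\le1$ (with $|x|^0=1$),*
$$|x|^{\theta_n}p_n^2(x)\ge p_{n-1}(x)p_{n+1}(x),\tag{3}$$
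$$\Delta_n(x)\ge\tfrac12\theta_n(1-x^2)\max\{p_{n-1}^2(x),p_n^2(x)\}.\tag{4}$$
*For each $n$, the number $\theta_n$ is the largest possible in both inequalities.*

Szwarc requires $\alpha_n$ to be at least as large as each of its predecessors. By (d), the exact requirement is that it be at least their weighted mean. Inequality (3) settles the case left open by Krasikov, and it does not need monotonicity of $\alpha_n$.

For a general symmetric system define
$$e_1=1,\qquad \alpha_ne_n=1+\gamma_ne_{n-1}\quad(n\ge2).$$
A hat marks quantities belonging to the system of $(1-x^2)\,d\mu$.

**Theorem 2.** *Consider any symmetric system. If Turán's inequality holds, then $(d_n)$ is nondecreasing. Conversely, suppose that $(d_n)$ is nondecreasing and that*

(i) *$(e_n)$ is nondecreasing, or*

(ii) *$(\hat d_n)$ is nondecreasing.*

*Then $\Delta_n>0$ on $(-1,1)$ for all $n\ge1$.*

Section 5 shows that case (i) contains (S) and (K1). It also shows that case (ii) is (K2) with only $m=0,1$ required, in place of all $m\ge0$. Section 6 gives an application to sieved polynomials, and Section 7 treats nonsymmetric systems.

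Studying quadratic forms in two consecutive polynomials and comparing their roots is an idea used in [S1] and [Kr]. The new ingredient here is the form built from the *averaged* coefficients $A_n,\Gamma_n$.

## 2. A comparison lemma

In this section the system need not be symmetric. By (1) and (2), for $n\ge1$,
$$\gamma_n\Delta_n=\alpha_np_{n-1}^2-(x-\beta_n)p_{n-1}p_n+\gamma_np_n^2,\tag{5}$$
$$\gamma_n\theta_n=1-\varepsilon_nd_{n-1},\qquad \alpha_n\theta_n=1-\varepsilon_nd_n .\tag{6}$$
For every real $\theta$, differentiation at $x=1$ gives
$$x^\theta p_n^2-p_{n-1}p_{n+1}=(\theta_n-\theta)(1-x)+O((1-x)^2).\tag{7}$$
Taking $\theta=0$ shows that $\theta_n\ge0$ is necessary for $\Delta_n\ge0$ just to the left of $1$. Formula (7) also proves the optimality assertions in Theorem 1.

Since $h_k\gamma_k=h_{k+1}\alpha_{k+1}$, telescoping gives
$$h_n\gamma_nd_n=H_n,\qquad H_n(\Gamma_n-A_n)=h_n\gamma_n,\qquad H_nA_n=H_{n-1}\Gamma_{n-1}.$$
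Consequently
$$\Gamma_n-A_n=1/d_n,\qquad \gamma_nd_nA_n=\alpha_nd_{n-1}\Gamma_{n-1}.\tag{8}$$
For $t>0$ put
$$g_n(t)=(1-t)\Big(\Gamma_n-\frac{A_n}t\Big)=\frac{1-t}{d_n}-A_n\frac{(1-t)^2}{t}.$$

**Lemma 3.** *Suppose $d_0\le\dots\le d_N$ and $A_0\le\dots\le A_N$. Fix $x<1$. Let $(y_k)_{k\ge0}$ satisfy*
$$y_0>0,\qquad y_1\ge p_1(x)y_0,\qquad xy_k=\gamma_ky_{k+1}+\beta_ky_k+\alpha_ky_{k-1}\quad(k\ge1).$$

(a) *If $g_N(\tau)\ge1-x$ for some $\tau>0$, then $y_0,\dots,y_{N+1}$ are positive and $y_{N+1}/y_N\ge\tau$. This inequality is strict if $N\ge1$.*

(b) *If $y_Ny_{N+1}>0$, then $g_N(y_{N+1}/y_N)\le1-x$. This inequality is strict if $N\ge1$.*

*Proof.* (a) Put $z=1-x>0$. Since $g_N\le0$ on $[1,\infty)$, we have $\tau<1$. On $(0,1)$ we have $g_0\ge\dots\ge g_N$, and each $g_k$ vanishes at $1$. Hence for $k\le N$ the equation $g_k(t)=z$ has a largest root $\tau_k$ in $(0,1)$, and
$$\tau\le\tau_N\le\dots\le\tau_0=p_1(x).$$
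The numbers $\omega_k=(1-\tau_k)^2/\tau_k$ are therefore nondecreasing. If $N\ge1$, then $A_1>0=A_0$, so $g_1<g_0$ on $(0,1)$ and $\omega_1>\omega_0$.

The equation $g_k(\tau_k)=z$ says that
$$1-\tau_k=d_k(z+A_k\omega_k).$$
Adding $\omega_k$ to both sides and using (8) gives
$$1/\tau_k-1=d_k(z+\Gamma_k\omega_k).$$
By (2) and (8), it follows that for $1\le k\le N$,
$$\gamma_k(1-\tau_k)-\alpha_k(1/\tau_{k-1}-1)-z=\gamma_kd_kA_k(\omega_k-\omega_{k-1})\ge0,\tag{9}$$
with strict inequality for $k=1$.

Let $r_k=y_{k+1}/y_k$. We have $r_0\ge\tau_0>0$. As long as $y_{k-1},y_k>0$, the recurrence reads
$$\gamma_k(1-r_k)-\alpha_k(1/r_{k-1}-1)-z=0.$$
Subtracting this from (9) gives
$$\gamma_k(r_k-\tau_k)\ge\alpha_k(1/\tau_{k-1}-1/r_{k-1}),$$
strictly for $k=1$. By induction, $r_k>\tau_k>0$ for $1\le k\le N$. This proves (a).

(b) For $N=0$, the function $g_0$ is decreasing and $g_0(p_1(x))=z$. For $N\ge1$, the inequality $g_N(y_{N+1}/y_N)\ge z$ would contradict (a) with $\tau=y_{N+1}/y_N$. ∎

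## 3. Proof of Theorem 1

In Sections 3–6 the system is symmetric. Then $p_n(-x)=(-1)^np_n(x)$, so it suffices to consider $0\le x<1$. We have
$$d_0=1<d_1=\frac{1+\alpha_1}{1-\alpha_1},\qquad A_n=\frac12\Big(1-\frac1{d_n}\Big),\qquad \Gamma_n=\frac12\Big(1+\frac1{d_n}\Big).$$
So the two monotonicity hypotheses of Lemma 3 coincide. By (6), $\theta_n\ge0$ is equivalent to $1-2\alpha_n\le1/d_{n-1}$, that is, to $\alpha_n\ge A_{n-1}$. This proves (c)⇔(d).

Define
$$Q_s(u,v)=(1-s)u^2-2xuv+(1+s)v^2 .$$
This expression is affine in $s$, and
$$2\gamma_n\Delta_n=Q_{\varepsilon_n}(p_{n-1},p_n),\qquad Q_0(u,v)\ge(1-x^2)\max\{u^2,v^2\}.\tag{10}$$

Let $d_0\le\dots\le d_N$ and $0\le x<1$, and let $(y_k)$ be as in Lemma 3. Then
$$Q_{1/d_N}(y_N,y_{N+1})\ge0,\quad\text{strictly if }N\ge1.\tag{11}$$
If $y_Ny_{N+1}>0$, this follows from Lemma 3(b) and the identity
$$Q_{1/d_N}(u,v)=2uv\,\big(1-x-g_N(v/u)\big)\qquad(uv>0).\tag{12}$$
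If $y_Ny_{N+1}\le0$, all three terms of the form are nonnegative. Strictness for $N\ge1$ then follows because $d_N>1$ and two consecutive $y_k$ cannot both vanish.

In Theorem 1, (b)⇒(a) is trivial and (a)⇒(c) follows from (7). The next proposition completes the proof. It requires $\alpha_n\le1/2$ only at the index in question.

**Proposition 4.** *Fix $n\ge1$. If $d_0\le\dots\le d_n$ and $\alpha_n\le1/2$, then $\Delta_n>0$ on $(-1,1)$, and (3) and (4) hold.*

*Proof.* Write $d=d_{n-1}$, $s=1/d$, $\varepsilon=\varepsilon_n$ and $\theta=\theta_n$. By (6),
$$0\le\varepsilon\le s\le1,\qquad (1+\varepsilon)\theta=2(1-\varepsilon d).\tag{13}$$
Thus $Q_\varepsilon=\varepsilon d\,Q_s+\gamma_n\theta\,Q_0$ is a convex combination. Apply (11) with $y_k=p_k(x)$ and $N=n-1$. Together with (10), this gives (4), and hence $\Delta_n>0$ if $\theta>0$. If $\theta=0$, then $n\ge2$ and $Q_\varepsilon=Q_s$, so $\Delta_n>0$ by the strict form of (11).

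To prove (3), we may assume by continuity that $0<x<1$ and $p_n(x)\ne0$. Put $u=p_{n-1}(x)/p_n(x)$. Then
$$2\gamma_n\big(x^\theta p_n^2-p_{n-1}p_{n+1}\big)=p_n^2\,W,\qquad W=(1-\varepsilon)u^2-2xu+(1+\varepsilon)x^\theta .$$

*Case 1: $x^2\le1-s^2$.* By (13), the number
$$\kappa=1-\frac\theta2=\frac{\varepsilon(1+s)}{s(1+\varepsilon)}$$
satisfies $\varepsilon^2/s^2\le\kappa\le1$. Bernoulli's inequality gives
$$x^{2-\theta}\le(1-s^2)^\kappa\le1-\kappa s^2\le1-\varepsilon^2 .$$
So $W$, as a quadratic in $u$, has nonpositive discriminant. Hence $W\ge0$.

*Case 2: $x^2>1-s^2$.* The equation $Q_s(1,\tau)=0$ has a positive root. By (12) and Lemma 3(a), $p_n(x)>0$. The same argument applies at every point of $[x,1)$. The zeros $x_j$ of $p_n$ lie in $(-1,1)$ and are symmetric about $0$, so $x>\max_j|x_j|$.

By interlacing of zeros, the odd function $p_{n-1}/p_n$ has positive residues $\rho_j$ at the points $x_j$. Therefore, for $\xi>\max_j|x_j|$,
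$$\frac{p_{n-1}(\xi)}{p_n(\xi)}=\sum_j\frac{\rho_j}{\xi-x_j}=\sum_{k\ge0}m_k\xi^{-2k-1},\qquad m_k=\sum_j\rho_jx_j^{2k}\ge0 .$$
The value and the derivative at $\xi=1$ give $\sum m_k=1$ and $\sum(2k+1)m_k=d$. Jensen's inequality yields $u\ge x^{-d}$, and so
$$u^2-1\ge2\log u\ge-2d\log x .$$
Using $x^\theta\ge1+\theta\log x$, then (13) and (11), we obtain
$$W\ge Q_\varepsilon(u,1)+2(1-\varepsilon d)\log x=Q_s(u,1)+(s-\varepsilon)(u^2-1+2d\log x)\ge0 .\qquad∎$$

**A complete parametrization.** In the symmetric case, (2) is equivalent to
$$\alpha_n=\frac{d_n-1}{d_{n-1}+d_n},\qquad \gamma_n=\frac{d_{n-1}+1}{d_{n-1}+d_n}\qquad(n\ge1).\tag{14}$$
In particular, $\alpha_n\le1/2$ exactly when $\theta_n\le2$. All symmetric systems with $\alpha_n\le1/2$ that satisfy Turán's inequality are therefore obtained, each exactly once, as follows. Choose arbitrary numbers $\theta_n\in[0,2]$ with $\theta_1>0$, put $d_n=1+\theta_1+\dots+\theta_n$, and apply (14).

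## 4. Proof of Theorem 2

Necessity follows from (7). For sufficiency, note that $\Delta_1=(\alpha_1/\gamma_1)(1-x^2)$. So let $n\ge2$ and $0\le x<1$.

Put $q_k=p_k-p_{k+2}$ for $k\ge0$, and $q_{-1}=0$. From (1),
$$q_0=\frac{1-x^2}{\gamma_1},\qquad xq_k=\gamma_{k+2}q_{k+1}+\alpha_kq_{k-1}\quad(k\ge0),\tag{15}$$
and also
$$xp_{n-1}-p_n=\alpha_{n-1}q_{n-2},\qquad p_{n-1}-xp_n=\gamma_nq_{n-1}.$$
Direct expansion shows that $Q_s(xu-v,\,u-xv)=(1-x^2)Q_{-s}(u,v)$. Hence, for every $s$,
$$(1-x^2)\,Q_{-s}(p_{n-1},p_n)=Q_s(\alpha_{n-1}q_{n-2},\,\gamma_nq_{n-1}).\tag{16}$$

**Case (i).** If $\alpha_n\le1/2$, apply Proposition 4. So assume $\varepsilon_n<0$. The analogue of (6) is
$$\alpha_n(e_n-e_{n-1})=1+\varepsilon_ne_{n-1},\qquad \gamma_n(e_n-e_{n-1})=1+\varepsilon_ne_n .\tag{17}$$
With $s=1/e_{n-1}$, this gives $-s\le\varepsilon_n<0$.

We use the classical device of exchanging birth and death rates. Consider the symmetric system with $\alpha_k^*=\gamma_{k+1}$ and $\gamma_k^*=\alpha_{k+1}$ for $k\ge1$. By (2), it has $d_k^*=e_{k+1}$. Put
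$$y_k=q_k(x)\prod_{j=1}^k\frac{\gamma_{j+1}}{\alpha_j}.$$
By (15),
$$y_0>0,\qquad y_1=\frac{xy_0}{\alpha_1}\ge xy_0,\qquad xy_k=\gamma_k^*y_{k+1}+\alpha_k^*y_{k-1}\quad(k\ge1).$$
The pair $(y_{n-2},y_{n-1})$ is a positive multiple of $(\alpha_{n-1}q_{n-2},\gamma_nq_{n-1})$. Apply (11) to the starred system with $N=n-2$, and use (16). We obtain $Q_{-s}(p_{n-1},p_n)\ge0$, strictly if $n\ge3$.

The form $Q_{\varepsilon_n}$ is a convex combination of $Q_{-s}$ and $Q_0$. For $n=2$ the weight of $Q_0$ is positive, because $|\varepsilon_2|<1=s$. So (10) gives $\Delta_n>0$ in all cases.

**Case (ii).** By Christoffel's formula,
$$\hat p_k=\frac{2q_k}{(d_k+d_{k+1})(1-x^2)},$$
where the constant is fixed by $q_k'(1)=-(d_k+d_{k+1})$. From (14) and (15),
$$\hat\alpha_k=\frac{d_k-1}{d_k+d_{k+1}},\qquad \hat\gamma_k=\frac{d_{k+1}+1}{d_k+d_{k+1}}.\tag{18}$$
Since $(d_k)$ is nondecreasing, all $\hat\alpha_k<1/2$. Theorem 1 therefore applies to $(\hat p_k)$ and gives $\hat\Delta_k>0$ on $(-1,1)$ for $k\ge1$.

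Taking $s=-\varepsilon_n$ in (16) and using (15), we get
$$(1-x^2)\Delta_n=\alpha_n\gamma_nq_{n-1}^2-\alpha_{n-1}\gamma_{n+1}q_{n-2}q_n .$$
By (14) this becomes
$$4\Delta_n=(1-x^2)\Big[2\theta_n\,\hat p_{n-1}^{\,2}+(d_{n-1}-1)(d_n+1)\,\hat\Delta_{n-1}\Big],$$
which is the identity of Berg and Szwarc [BS, Theorem 2.3] in our notation. Since $\theta_n\ge0$ and $d_{n-1}>1$, it follows that $\Delta_n>0$. ∎

## 5. Comparison with the earlier criteria

**(K1), and hence (S), implies that $(d_n)$ and $(e_n)$ are nondecreasing.** We always have $d_1>d_0$ and $e_2>e_1$. The inequality $d_2\ge d_1$ is the condition $\alpha_2\ge A_1=\alpha_1/(1+\alpha_1)$. We now pass inductively from $n$ to $n+2$.

If $\varepsilon_{n+2}\le0$, then $d_{n+2}\ge d_{n+1}$ by (6). If $\varepsilon_{n+2}>0$, then $0<K_n\le L_n\le M_n$, so $\varepsilon_n>0$. By (6) and the induction hypothesis, $d_n\le1/\varepsilon_n$. Hence
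$$d_{n+1}\le\frac{\varepsilon_n+\alpha_{n+1}}{\varepsilon_n\gamma_{n+1}}\le\frac1{\varepsilon_{n+2}},$$
where the last inequality is a rearrangement of $L_n\le M_n$. By (6), $d_{n+2}\ge d_{n+1}$.

Similarly, if $\varepsilon_{n+2}\ge0$, then $e_{n+2}\ge e_{n+1}$ by (17). If $\varepsilon_{n+2}<0$, then $0>K_n\ge L_n\ge M_n$, so $\varepsilon_n<0$. We have $e_n\le1/|\varepsilon_n|$, trivially for $n=1$, and by (17) and the induction hypothesis otherwise. Hence
$$e_{n+1}\le\frac{|\varepsilon_n|+\gamma_{n+1}}{|\varepsilon_n|\alpha_{n+1}}\le\frac1{|\varepsilon_{n+2}|},$$
where the last inequality is a rearrangement of $K_n\ge L_n$. By (17), $e_{n+2}\ge e_{n+1}$.

**(K2) implies that $(d_n)$ and $(\hat d_n)$ are nondecreasing.** By (14) and (18),
$$\alpha_{n+1}\gamma_{n+1}-\hat\alpha_n\hat\gamma_n=\frac{2(d_{n+1}-d_n)}{(d_n+d_{n+1})^2}.$$
So (K2) says exactly that $(d_n^{(m)})_n$ is nondecreasing for every $m\ge0$. Theorem 2(ii) needs this only for $m=0,1$.

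**The extension is strict.** Modifying an example in [Ka], take $\alpha_1=\alpha_2=1/4$, $\alpha_5=9/20$, and $\alpha_n=1/2$ for all other $n\ge1$. Then
$$d_0,\dots,d_4=1,\ \tfrac53,\ \tfrac{17}9,\ \tfrac{35}9,\ \tfrac{53}9,\qquad \varepsilon_5d_4=\tfrac{53}{90}<1,$$
and $\theta_n=2$ for $n\ge6$. So Theorem 1 gives Turán's inequality. Condition (K1) fails because $K_3>0=M_3$. Condition (K2) fails because $\hat\alpha_1=3/16$ and $\hat\alpha_2=2/13<3/19=\hat A_1$.

**The restriction $\alpha_n\le1/2$ in Theorem 1 cannot simply be deleted.** If $\alpha_1=\alpha_2=1/2$, then (10) gives
$$2\gamma_3\Delta_3=(1-x^2)\big(1-\varepsilon_3(16x^4-12x^2+1)\big).$$
The quartic has range $[-5/4,5]$ on $[-1,1]$. So $\Delta_3\ge0$ there exactly when $2/5\le\alpha_3\le9/10$, whereas $d_3\ge d_2$ says only that $\alpha_3\ge2/5$. When some $\alpha_n$ exceed $1/2$, we claim only sufficiency of the conditions in Theorem 2.

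## 6. Sieved ultraspherical polynomials

Let $k\ge2$ and $\lambda>-1/2$. The $k$-sieved ultraspherical polynomials of the first kind [AAA] form the symmetric system with
$$\alpha_{km}=\frac m{2(m+\lambda)}\quad(m\ge1),\qquad \alpha_n=\frac12\quad(k\nmid n).$$
The case $k=2$ is treated in [Ka]. For $k\ge3$ and $\lambda\neq0$, condition (K1) fails, since $K_{k-2}\ne0=M_{k-2}$.

**Corollary 5.** *Turán's inequality holds for $|\lambda|\le1/(2k-2)$ and fails for $\lambda>1/(2k-2)$. For $0\le\lambda\le1/(2k-2)$, the largest $\theta$ such that $|x|^\theta p_n^2\ge p_{n-1}p_{n+1}$ on $[-1,1]$ for all $n\ge1$ is*
$$\theta=2-\frac{4k\lambda}{1+2\lambda}.$$

*Proof.* If $k\nmid n$, then $\theta_n=2$. Write (2) as $\gamma_n(d_n-1)=\alpha_n(d_{n-1}+1)$. Induction on $m$ gives
$$d_{km-1}+1=\frac{2k(m+2\lambda)}{1+2\lambda},\qquad d_{km}-1=\frac{2km}{1+2\lambda}.$$
So $\theta_{km}=2-4k\lambda/(1+2\lambda)$, which is nonnegative exactly when $\lambda\le1/(2k-2)$. Theorem 1 now gives all the assertions for $\lambda\ge0$.

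Let $-1/(2k-2)\le\lambda<0$ and put $E_m=e_{km-1}+1$. We have $e_n-e_{n-1}=2$ when $k\nmid n$, and
$$E_1=2k-2,\qquad e_{km}=1+\frac{m+2\lambda}mE_m,\qquad E_{m+1}=\frac{m+2\lambda}mE_m+2k .$$
The inequality $e_{km}\ge e_{km-1}$ is equivalent to $|\lambda|E_m\le m$. This holds for $m=1$. If it holds for $m$, then $|\lambda|E_{m+1}\le m+(2k-2)|\lambda|\le m+1$. Hence Theorem 2(i) applies. ∎

For $k=1$ and $\lambda\ge0$, the same computation of $\theta_n$ returns Krasikov's exponent $2/(1+2\lambda)$.

## 7. Nonsymmetric systems

Say that a system has *property* (R) if $\Delta_n\ge0$ on $[\beta_n,1]$ for all $n\ge1$. For symmetric systems this is Turán's inequality. A tilde marks quantities belonging to the system of $(1-x)\,d\mu$, namely
$$\tilde p_n=\frac{p_n-p_{n+1}}{d_n(1-x)}.$$
Consider the following two hypotheses.

* **(H1)** $(\alpha_n)$ is nondecreasing and $\alpha_n\le\gamma_n$ for all $n$.
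* **(H2)** $(\tilde\alpha_n)$ and $(\tilde d_n)$ are nondecreasing.

**Theorem 6.**

(a) *Under (H1) or (H2), property (R) holds if and only if $(d_n)$ is nondecreasing.*

(b) *Suppose (H1) holds and $(\gamma_n)$ is nondecreasing. Then $\Delta_n\ge0$ on $(-\infty,1]$ for all $n\ge1$ if and only if $(d_n)$ is nondecreasing.*

(c) *Suppose $\mu$ is supported in $[-1,1]$, and both $(p_n)$ and the reflected system $p_n^-(x)=p_n(-x)/p_n(-1)$ have property (R). Then Turán's inequality holds if and only if $\sigma_n=|p_n(-1)|$ is log-concave.*

After the substitution $x\mapsto1-x$, part (b) turns [S1, Theorem 5(i)] into an equivalence. That theorem assumes in addition that $(\varepsilon_n)$ is nonincreasing. By (8), the exact condition is that its weighted means $1/d_n$ be nonincreasing.

*Proof.* Necessity in (a) and (b) follows from (7). For sufficiency, let $(d_n)$ be nondecreasing and put $z=1-x>0$.

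*(a) under (H1).* Since $(\alpha_n)$ is nondecreasing, so is $(A_n)$, and $\alpha_n\ge A_{n-1}$. Let $\beta_n\le x<1$. If $p_{n-1}p_n\le0$, then $\Delta_n\ge0$ by (5). Otherwise $t=p_n/p_{n-1}>0$, and
$$\frac{\gamma_n\Delta_n}{p_{n-1}p_n}=z-f(t),\qquad f(t)=\varepsilon_n(1-t)-\alpha_n\frac{(1-t)^2}t .$$
For $t\ge1$ we have $f(t)\le0$. For $t<1$, formula (6) and Lemma 3(b) give $f(t)\le g_{n-1}(t)\le z$.

*(a) under (H2).* Put $\delta_n=p_n-p_{n+1}$. Then (1) reads $zp_n=\gamma_n\delta_n-\alpha_n\delta_{n-1}$. Subtracting consecutive instances of this relation and using (2) gives
$$\tilde\alpha_n=\frac{\alpha_nd_{n-1}}{d_n}=\gamma_n-\frac1{d_n},\qquad \tilde\gamma_{n-1}=\frac{\gamma_nd_n}{d_{n-1}}=\alpha_n+\frac1{d_{n-1}}.$$
Since $\Delta_n=p_n(\delta_n-\delta_{n-1})+\delta_{n-1}\delta_n$, we also have
$$z\Delta_n=\alpha_n\delta_{n-1}^2-(x-\beta_n)\delta_{n-1}\delta_n+\gamma_n\delta_n^2 .$$
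Let $\beta_n\le x<1$. If $\delta_{n-1}\delta_n\le0$, we are done. Otherwise $t=\tilde p_n/\tilde p_{n-1}>0$, and
$$\frac{z\Delta_n}{\delta_{n-1}\delta_n}=z-F(t)+\Big(\frac1{d_{n-1}}-\frac1{d_n}\Big),$$
where
$$F(t)=(\tilde\gamma_{n-1}-\tilde\alpha_n)(1-t)-\tilde\alpha_n\frac{(1-t)^2}t .$$
By (6), $\tilde\gamma_{n-1}-\tilde\alpha_n=1/d_{n-1}+1/d_n-\varepsilon_n>0$. So $F(t)\le0$ for $t\ge1$. By (H2) and (6) for the tilde system (with $\tilde\varepsilon_0=1/\tilde d_0$),
$$\tilde\gamma_{n-1}-\tilde\alpha_n\le\tilde\varepsilon_{n-1}\le1/\tilde d_{n-1}.$$
Also $(\tilde A_k)$ is nondecreasing and $\tilde\alpha_n\ge\tilde A_{n-1}$. Hence for $t<1$, Lemma 3(b) gives $F(t)\le\tilde g_{n-1}(t)\le z$. In both cases $\Delta_n\ge0$.

*(b).* By (a) and (5), it remains to treat points where $p_{n-1}p_n<0$. We use Szwarc's identity [S1, Proposition 1],
$$\gamma_n\Delta_n=(p_{n-1}-p_n)\big[(\alpha_n-\alpha_{n-1})p_{n-1}-(\gamma_n-\gamma_{n-1})p_n\big]+\alpha_{n-1}\Delta_{n-1}.$$
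At such points the first term on the right is nonnegative. Induction on $n$, starting from $\alpha_0=0$, finishes the proof.

*(c).* Necessity follows from $\Delta_n(-1)=\sigma_n^2-\sigma_{n-1}\sigma_{n+1}$. Conversely, the reflected system has middle coefficients $-\beta_n$. As in [S1, Proposition 2],
$$\Delta_n(-x)=(\sigma_n^2-\sigma_{n-1}\sigma_{n+1})\,p_n^-(x)^2+\sigma_{n-1}\sigma_{n+1}\,\Delta_n^-(x).$$
So $\Delta_n\ge0$ on $[-1,\beta_n]$, and property (R) covers $[\beta_n,1]$. ∎

**Theorem 6 covers Gasper's full parameter range.** For the Jacobi weight $(1-x)^a(1+x)^b$ with $a,b>-1$, we have $p_n'(1)=n(n+a+b+1)/(2a+2)$. So $(d_n)$ is increasing. So is $(\tilde d_n)$, which belongs to the parameters $(a+1,b)$. Put $c=a+1>0$ and $N=2n+b+c$. For $n\ge1$ we have $N>c$, and
$$\tilde\alpha_n=\frac{2n(n+b)}{N(N+1)}=\frac12\Big[\frac{N-c}N\cdot\frac{N-c}{N+1}-\frac{b^2}{N(N+1)}\Big]$$
is increasing in $N$. Thus (H2) holds, and every Jacobi system has property (R). This includes the reflected system, whose parameters are $(b,a)$. Finally,
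$$\frac{\sigma_{n+1}}{\sigma_n}=\frac{n+b+1}{n+a+1}$$
is nonincreasing exactly when $b\ge a$. Gasper's characterization is therefore a special case of Theorem 6.
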